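\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Hom}{\mbox{\upshape Hom}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bth}{\bar\vartheta}

\title{Hom complexes of bounded degree graphs \\
and relaxations of the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'{a}sz conjectured that if $\Hom(G,H)$ is connected or empty for
every finite graph $G$ of maximum degree at most $d$, then
$\chi(H) \geq d+2$. Brightwell and Winkler proved this up to a factor
of two. We solve the same extremal problem for the semidefinite and
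the linear relaxations of the chromatic number. For every $d \geq 2$,
the infimum of the Lov\'{a}sz number of the complement of such a graph
$H$ is exactly $1 + d/(2\sqrt{d-1})$, and this value does not change
if the $\Hom$ complexes are required to be $k$-connected. The infimum
of the fractional chromatic number is $(1+o(1))d/\ln d$. The lower
bounds come from an existence theorem: connectivity of the $\Hom$
complexes forces every graph of maximum degree $d$ and large girth to
map to $H$, after the deletion of an exponentially small fraction of
its vertices. The conjecture for the chromatic number itself is not
settled here.
\end{abstract}

\section{Introduction}

The maps from a graph $G$ to a graph $H$ are the vertices of a
polyhedral complex $\Hom(G,H)$. These complexes go back to
Lov\'{a}sz's proof of the Kneser conjecture \cite{Lov78}, and were
developed by Babson and Kozlov (see \cite{BKcom} and \cite{BKpro}).
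Dochtermann \cite{Doc09} identified the components of $\Hom(G,H)$ with
the $\times$-homotopy classes of maps from $G$ to $H$. He also added
to the characterizations, due to Brightwell and Winkler \cite{BW00},
of the graphs $H$ for which $\Hom(G,H)$ is connected for all $G$.
These are the dismantlable graphs. They have loops, and hence no
proper coloring at all.

A finite version of this phenomenon should appear when we bound the
degree of $G$. Let $H$ be a finite loopless graph with at least one
edge. We will say that $H$ is \textit{$(d,k)$-mobile} if $\Hom(G,H)$
is empty or $k$-connected for every finite loopless graph $G$ of
maximum degree at most $d$. Thus $H$ is $(d,0)$-mobile if any two maps
from such a graph to $H$ are $\times$-homotopic; in the language of
\cite{BW04}, the \textit{mobility} of $H$ is at least $d+2$. The
complete graph $K_{d+2}$ is $(d,0)$-mobile, and Lov\'{a}sz proposed
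that it is extremal (see \cite{BW02} and \cite{BW04}).

\begin{conj}[Lov\'{a}sz] \label{lovasz}
If $H$ is $(d,0)$-mobile, then $\chi(H) \geq d+2$.
\end{conj}

Brightwell and Winkler \cite{BW04} proved that
$\chi(H) \geq (d+3)/2$. They also proved the conjecture for
3-colorable graphs, and report in \cite{BW02} that Lov\'{a}sz has a
proof for 4-colorable graphs. Their general bound passes through a
parameter called \textit{warmth}, which is defined in terms of maps
from infinite trees. The factor of two is lost in going from an
infinite tree to a finite test graph. Fadnavis, Kahle and
Martinez-Figueroa \cite{FKM} used warmth to verify the conjecture for
random graphs, and Dochtermann and Freij-Hollanti \cite{DF} compared
warmth with the topology of $\Hom(K_2,H)$.

In this paper we determine what mobility forces on the standard
relaxations of the chromatic number,
\[ \chi_v(H) \leq \bth(H) \leq \chi_f(H) \leq \chi(H). \]
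Here $\chi_v$ is the vector chromatic number, $\bth$ is the Lov\'{a}sz
theta function of the complement, and $\chi_f$ is the fractional
chromatic number. For these parameters we lose no factor of two, and
the complete graph turns out to be far from extremal.

\begin{thm} \label{maintheta}
Let $d \geq 2$ and $k \geq 0$. As $H$ ranges over all $(d,k)$-mobile
graphs,
\[ \inf \chi_v(H) = \inf \bth(H) = 1 + \frac{d}{2\sqrt{d-1}}. \]
\end{thm}

\begin{thm} \label{mainfrac}
Let $d \to \infty$, and let $k \geq 0$ with $k = o(d)$. As $H$ ranges
over all $(d,k)$-mobile graphs,
\[ \inf \chi_f(H) = (1+o(1)) \frac{d}{\ln d}. \]
\end{thm}

A single family of graphs, with odd girth tending to infinity, gives
the upper bounds in both theorems. The number $2\sqrt{d-1}$ is the
spectral radius of the $d$-regular tree, and its appearance is
explained by our third result. While $\Hom$ complexes are normally
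used to obstruct graph maps, here their connectivity produces them.

\begin{thm} \label{mainexist}
Let $d \geq 2$, and let $H$ be a graph with at least one edge such
that $\Hom(G,H)$ is connected for every bipartite $G$ of maximum
degree at most $d$. Then the following hold.

(1) There is $\gamma < 1$ such that, for every $R \geq 1$, every
graph with $n$ vertices, maximum degree at most $d$ and girth greater
than $2R+1$ has a map to $H$ after the deletion of at most
$|V(H)| \gamma^R n$ vertices.

(2) Every graph of maximum degree at most $\lfloor d/2 \rfloor + 1$
and sufficiently large girth has a map to $H$.
\end{thm}

Part (2) is close to the inequality between mobility and warmth in
\cite{BW04}, and loses the same factor of two. The point of part (1)
is that it holds at the full degree $d$. We do not prove Conjecture
\ref{lovasz} in general. We do obtain it for every graph with
$\chi \geq 4(\chi_v - 1)^2$, and for large $d$ for every graph with
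$\chi \geq (1+\varepsilon)\chi_f \ln \chi_f$ (Corollary \ref{cases}).

The paper is organized as follows. In Section 2 we fix notation and
state the results that we quote. In Section 3 we show that in any map
to a mobile graph almost all vertices can be recolored freely by a
local change, and deduce Theorem \ref{mainexist}. In Section 4 we turn
this argument into a local algorithm and obtain the lower bounds. In
Section 5 we construct mobile graphs, and in Section 6 we color them
to obtain the upper bounds. In Section 7 we return to the chromatic
number.

\section{Hom complexes and coloring parameters}

All graphs are finite, undirected and without loops or multiple edges,
unless we say otherwise. A \textit{graph map} is a map of vertex sets
that preserves adjacency. We write $u \sim v$ if $u$ and $v$ are
adjacent. For a set $A$ of vertices, $N(A)$ is the set of vertices
that have at least one neighbor in $A$. We assume throughout that
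$d \geq 2$ and $k \geq 0$.

\begin{defn}
For graphs $G$ and $H$, the space $\Hom(G,H)$ consists of all families
$\mu = (\mu_v)_{v \in V(G)}$ of probability distributions on $V(H)$
such that, whenever $u \sim v$ in $G$, every element of $\supp \mu_u$
is adjacent to every element of $\supp \mu_v$.
\end{defn}

This is the polyhedral complex of \cite{BKcom}, and its face poset is
the poset studied in \cite{Doc09}. The open cell that contains $\mu$
is determined by the supports, and has dimension
$\sum_v (|\supp \mu_v| - 1)$. In particular the vertices are the graph
maps, and two of them span an edge if they differ at exactly one
vertex of $G$. A graph map $\pi:H \rightarrow K$ induces an affine map
$\pi_*:\Hom(G,H) \rightarrow \Hom(G,K)$, given by pushing
distributions forward.

We will use two topological results. The first is from \cite{CK05},
and the second follows from \cite{Sma57} and Whitehead's theorem.

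\begin{thm}[\v{C}uki\'{c} and Kozlov] \label{cukic}
If $G$ has maximum degree at most $\Delta$, then $\Hom(G,K_n)$ is
$(n - \Delta - 2)$-connected.
\end{thm}

\begin{thm}[Smale] \label{smale}
A continuous surjection between compact polyhedra, all of whose point
preimages are contractible polyhedra, is a homotopy equivalence.
\end{thm}

Recall also that a subcomplex of a $k$-connected complex is
$k$-connected if it contains the $(k+1)$-skeleton.

Next we recall the coloring parameters, for a graph $H$ with at least
one edge. The \textit{vector chromatic number} $\chi_v(H)$ is the
least $\kappa > 1$ for which there are unit vectors $z_x$,
$x \in V(H)$, with
\[ \langle z_x, z_y \rangle \leq -\frac{1}{\kappa - 1}
\quad \mbox{whenever } x \sim y. \]
If we require equality on all edges we obtain $\bth(H)$, which equals
the theta function \cite{Lov79} of the complement of $H$ (see
\cite{KMS98}). The \textit{fractional chromatic number} $\chi_f(H)$ is
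the least $\kappa$ for which some random independent set contains each
vertex with probability at least $1/\kappa$. If there is a graph map
$H \rightarrow K$, then each of these parameters is at most as large
for $H$ as for $K$.

Finally, let $T_d$ denote the infinite $d$-regular tree, and give its
vertices independent uniform labels in $[0,1]$. A \textit{block
factor} is a process $(X_v)_{v \in V(T_d)}$ in which $X_v$ is obtained
by applying a fixed measurable rule to the labeled ball of a fixed
radius around $v$, the rule being invariant under rooted isomorphisms.
Let $\alpha_d$ be the supremum of $\Prob(v \in I)$ over all random
independent sets $I$ of $T_d$ whose indicator is a block factor. The
following are special cases of results in \cite{BSV15} and
\cite{RV17}.

\begin{thm}[Backhausz, Szegedy and Vir\'{a}g] \label{correlation}
If $Z$ is a bounded real block factor on $T_d$ and $u \sim v$, then
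\[ |\mathrm{Cov}(Z_u,Z_v)| \leq \frac{2\sqrt{d-1}}{d}\,
\mathrm{Var}(Z_v). \]
\end{thm}

\noindent For $d = 2$ this is just the Cauchy--Schwarz inequality.

\begin{thm}[Rahman and Vir\'{a}g] \label{half}
As $d \to \infty$ we have $\alpha_d \leq (1+o(1)) (\ln d)/d$.
\end{thm}

\section{Connectivity and the existence of graph maps}

In this section and the next, $H$ is a graph that satisfies the
hypothesis of Theorem \ref{mainexist}. Every $(d,k)$-mobile graph does
so, since a bipartite graph maps to any edge. Deleting the isolated
vertices of $H$ affects neither the hypothesis nor the conclusions, so
we assume that there are none. We write $V = V(H)$.

Suppose that each vertex $v$ of a graph $F$ is given a list
$L(v) \subseteq V$. We define new lists by
\[ L'(v) = \bigcap_{u \sim v} N\big(L(u)\big), \]
where an empty intersection is $V$. This operation is monotone with
respect to inclusion. It is the one used in \cite{BW04} to
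characterize warmth.

\begin{defn}
A \textit{state} is a triple $(F,f,L)$, where $F$ is a graph of
maximum degree at most $d$, $f:F \rightarrow H$ is a graph map, and
$f(v) \in L(v) \subseteq L'(v)$ for all $v \in V(F)$.
\end{defn}

By monotonicity, if $(F,f,L)$ is a state then so is $(F,f,L')$. The
next observation, which is in the spirit of \cite{BW04}, is the only
place where we use the hypothesis on $H$.

\begin{lemma} \label{closed}
Let $(F,f,L)$ be a state with $F$ bipartite and $L' = L$. Then
$L(v) = V$ for all $v$.
\end{lemma}

\begin{proof}
Consider the graph maps $g:F \rightarrow H$ with $g(v) \in L(v)$ for
all $v$; the map $f$ is one of them. If $g$ is such a map and a graph
map $\tilde g$ differs from $g$ only at $v$, then $\tilde g(v)$ is
adjacent to $g(u)$ for all $u \sim v$. Hence
$\tilde g(v) \in L'(v) = L(v)$. Since $\Hom(F,H)$ is connected, it
follows that every graph map $F \rightarrow H$ respects the lists.

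Now let $v \in V(F)$ and $x \in V$. Sending the side of the
bipartition that contains $v$ to $x$, and the other side to a neighbor
of $x$, we see that $x \in L(v)$.
\end{proof}

We next make this quantitative, with a constant that is independent of
the size of $F$.

\begin{lemma} \label{cone}
There is a constant $0 < c \leq 1$ such that every state $(F,f,L)$
satisfies
\[ \big|\{v : L'(v) \neq L(v)\}\big| \geq
c\, \big|\{v : L(v) \neq V\}\big|. \]
\end{lemma}

\begin{proof}
The \textit{label} of a vertex $v$ in a state is the pair
$(f(v),L(v))$. The \textit{type} of $v$ consists of its label together
with the multiset of labels of its neighbors. Let ${\mathcal T}$ be
the finite set of types that occur in states. Note that the type of
$v$ determines both $L(v)$ and $L'(v)$.

For labels $\sigma, \sigma'$ and a type $\tau$, let
$m_\tau(\sigma,\sigma')$ be the number of neighbors with label
$\sigma'$ if $\tau$ itself has label $\sigma$, and $0$ otherwise. Let
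$C \subseteq {\mathbb R}^{\mathcal T}$ be the cone of nonnegative
vectors $x$ such that
\begin{equation} \label{balance}
\sum_\tau x_\tau m_\tau(\sigma,\sigma') =
\sum_\tau x_\tau m_\tau(\sigma',\sigma)
\quad \mbox{for all labels } \sigma, \sigma'.
\end{equation}
The vector that counts the vertices of each type in a state belongs to
$C$, as we see by counting edges from both ends. Let $a(x)$ be the sum
of $x_\tau$ over the types with $L' \neq L$, and let $b(x)$ be the sum
over the types with $L \neq V$. It suffices to show that $a \geq cb$
on $C$.

We claim that if $x \in C$ is an integer vector with $a(x) = 0$, then
$b(x) = 0$. For each $\tau$, take $x_\tau$ left vertices and $x_\tau$
right vertices with the label of $\tau$. Give each of them one
half-edge for each neighbor prescribed by $\tau$. By (\ref{balance}),
we can match the half-edges on the left that lead from $\sigma$ to
$\sigma'$ with the half-edges on the right that lead from $\sigma'$ to
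$\sigma$. After merging parallel edges we obtain a bipartite graph of
maximum degree at most $d$, in which each vertex sees exactly the set
of labels prescribed by its type. The labels therefore define a state,
and in this state $L' = L$ since $a(x) = 0$. By Lemma \ref{closed} we
get $b(x) = 0$, as claimed.

The cone $C$ is rational and polyhedral, so it is generated by
finitely many integer vectors. By the claim there is $0 < c \leq 1$
with $a \geq cb$ on each generator, and hence on all of $C$.
\end{proof}

\begin{defn}
For a graph map $f:F \rightarrow H$, let $L_0(v) = \{f(v)\}$ and
$L_{t+1} = L_t'$. A vertex $v$ is \textit{$R$-free} for $f$ if
$L_R(v) = V$.
\end{defn}

From now on we set $\gamma = 1 - c/|V|$, so that $0 < \gamma < 1$.

\begin{prop} \label{decay}
Let $F$ be a graph with $n$ vertices and maximum degree at most $d$,
and let $f:F \rightarrow H$ be a graph map. Then all but at most
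$|V| \gamma^R n$ vertices are $R$-free.
\end{prop}

\begin{proof}
Each $(F,f,L_t)$ is a state. Let
$\Phi_t = \sum_v |V \backslash L_t(v)|$. At least $\Phi_t/|V|$
vertices have $L_t(v) \neq V$, so Lemma \ref{cone} gives
$\Phi_t - \Phi_{t+1} \geq c\Phi_t/|V|$. Hence
$\Phi_R \leq \gamma^R \Phi_0 \leq |V| \gamma^R n$.
\end{proof}

Free vertices allow us to extend a graph map over additional edges.

\begin{lemma} \label{repair}
Let $R \geq 1$, and let $G$ be a (possibly infinite) graph of girth
greater than $2R+1$. Let $F$ be a spanning subgraph of $G$, let
$f:F \rightarrow H$ be a graph map, and let $uv$ be an edge of $G$
that is not in $F$. If $v$ is $R$-free for $f$, then there is a graph
map $g:F + uv \rightarrow H$ that agrees with $f$ at $u$ and at all
vertices whose distance from $v$ in $F$ is at least $R$.
\end{lemma}

\begin{proof}
By the assumption on the girth, the ball of radius $R$ around $v$ in
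$F$ induces a tree and does not contain $u$. We root this tree at $v$,
and define $g$ on it so that $g(w) \in L_{R-j}(w)$ for each vertex $w$
of depth $j$. Since $L_R(v) = V$, we can take $g(v)$ to be a neighbor
of $f(u)$. If $w$ has depth $j < R$ and $w'$ is a child of $w$, then
\[ g(w) \in L_{R-j}(w) \subseteq N\big(L_{R-j-1}(w')\big), \]
and so we can choose $g(w') \in L_{R-j-1}(w')$ adjacent to $g(w)$. At
depth $R$ this gives $g(w) = f(w)$. Setting $g = f$ outside of the
ball, we obtain the desired map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainexist}]
Let $G$ have maximum degree at most $d$ and girth greater than $2R+1$.
Choose a spanning subgraph $F$ with as many edges as possible that
admits a graph map $f:F \rightarrow H$. By Lemma \ref{repair}, every
edge of $G$ with an $R$-free endpoint belongs to $F$. Deleting the
vertices that are not $R$-free and applying Proposition \ref{decay}
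gives (1).

For (2), let $m = \lfloor d/2 \rfloor$, suppose that $G$ has maximum
degree at most $m+1$, and take $R$ so large that
$(2R+1)|V|\gamma^R < 1$. It suffices to show that every vertex $v$ is
$R$-free. Let $B$ be the tree induced by the ball of radius $R$ around
$v$ in $F$, and note that $L_R(v)$ can be computed in $B$.

We form a graph $\tilde B$ with $m^{R-j}$ copies of each vertex of
depth $j$. If $w'$ is a child of $w$, we divide the copies of $w$ into
groups of size $m$ and join each group to its own copy of $w'$. Then
$\tilde B$ has maximum degree at most $2m \leq d$. Since $B$ has at
most $2m^j$ vertices of depth $j \geq 1$, the graph $\tilde B$ has at
most $(2R+1)m^R$ vertices. The projection $\tilde B \rightarrow B$
maps each neighborhood onto a neighborhood, and so preserves the lists
$L_t$. If $v$ were not $R$-free, then none of its $m^R$ copies would
be $R$-free, contradicting Proposition \ref{decay}.
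\end{proof}

\section{Local algorithms and the lower bounds}

In order to use Theorems \ref{correlation} and \ref{half}, we carry
out the insertion of edges by a local rule.

\begin{prop} \label{factor}
For every $\varepsilon > 0$ there is a block factor $X$ on $T_d$, with
values in $V$, such that $\Prob(X_u \not\sim X_v) < \varepsilon$ for
every edge $uv$ of $T_d$.
\end{prop}

\begin{proof}
Choose $R \geq 1$ with $|V|\gamma^R < \varepsilon/2$, and fix a linear
order on $V$. From the label of each vertex we extract a uniform
`rank' and an infinite sequence of fair coin tosses, all independent.
We construct spanning subgraphs $F_0 \subseteq F_1 \subseteq \cdots$
of $T_d$ and graph maps $f_t:F_t \rightarrow H$. The graph $F_0$ has
no edges, and $f_0$ is constant.

In round $t$, a vertex is \textit{eligible} if it is $R$-free for
$f_t$ and is incident to an edge outside of $F_t$. It is
\textit{chosen} if its coin for this round shows heads, while those of
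all other vertices within distance $2R+2$ in $T_d$ show tails. Each
vertex $v$ that is both eligible and chosen adds the missing edge $uv$
for which $u$ has the least rank. It changes the map as in Lemma
\ref{repair}, always using the least admissible element of $V$. The
balls of radius $R$ around distinct chosen vertices are disjoint and
have no edges between them, so these changes can be made at the same
time. This defines $F_{t+1}$ and $f_{t+1}$, and each $f_t$ is a block
factor.

Let $y_t$ be the probability that a given vertex is eligible in round
$t$. It is chosen with a fixed probability $p > 0$, independently of
the previous rounds. By symmetry, a given edge is added in round $t$
with probability at least $py_t/d$. An edge is added at most once, so
$\sum_t y_t \leq d/p$, and we can fix $t$ with $y_t < \varepsilon/2$.

Whether $v$ is $R$-free for $f_t$ depends only on the labels within a
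bounded distance of $v$. This event therefore has the same probability
if we run the procedure on a finite $d$-regular graph of sufficiently
large girth. Applying Proposition \ref{decay} in that graph and taking
expectations, we see that $v$ fails to be $R$-free with probability at
most $|V|\gamma^R < \varepsilon/2$. Finally, if $uv$ is not an edge of
$F_t$, then $v$ is either eligible or not $R$-free. Hence $X = f_t$
has the required property.
\end{proof}

\begin{prop} \label{lower}
We have $\chi_v(H) \geq 1 + d/(2\sqrt{d-1})$ and
$\chi_f(H) \geq 1/\alpha_d$.
\end{prop}

\begin{proof}
Let $X$ be as in Proposition \ref{factor}. Take unit vectors $z_x$
that realize $\kappa = \chi_v(H)$, and let $Z_v = z_{X_v}$. Each
coordinate $Z^i$ is a bounded real block factor, so for $u \sim v$
Theorem \ref{correlation} gives
\[ \Ex\big[Z^i_u Z^i_v\big] \geq \mathrm{Cov}(Z^i_u,Z^i_v) \geq
-\frac{2\sqrt{d-1}}{d}\, \Ex\big[(Z^i_v)^2\big]. \]
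Summing over $i$, we get
\[ -\frac{2\sqrt{d-1}}{d} \leq \Ex \langle Z_u, Z_v \rangle \leq
-\frac{1}{\kappa - 1} + 2\varepsilon. \]
The first inequality of the proposition follows by letting
$\varepsilon \to 0$.

For the second, averaging over an optimal fractional coloring gives an
independent set $J$ of $H$ with $\Prob(X_v \in J) \geq 1/\chi_f(H)$.
Let $I$ be the set of vertices $v$ such that $X_v \in J$ and
$X_u \sim X_v$ for all neighbors $u$ of $v$. Then $I$ is independent
in $T_d$, its indicator is a block factor, and
$\Prob(v \in I) \geq 1/\chi_f(H) - d\varepsilon$. Hence
$\alpha_d \geq 1/\chi_f(H)$.
\end{proof}

\section{Two constructions of mobile graphs}

We now fix $d$ and $k$ and turn to the upper bounds. In both of our
constructions a vertex carries, besides a color, a bounded amount of
information about the colors that may occur near it. The bounds leave
just enough room for the $(k+1)$-skeleton of the $\Hom$ complex.

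\subsection{The graphs $W_r$}

For $r \geq 1$, let
\[ n = d^{2r-1} + k + 2 \qquad \mbox{and} \qquad
s_j = (2j+1)(d-1)^j + k + 1 \quad (1 \leq j \leq r). \]

\begin{defn}
The graph $W_r$ has as its vertices all sequences
$A = (A_0, A_1, \dots, A_r)$ of subsets of $\{1, \dots, n\}$ such that
$|A_0| = 1$, $|A_j| \leq s_j$ for $j \geq 1$, and
$A_i \cap A_j = \emptyset$ whenever $i+j$ is odd. Two sequences $A$
and $B$ are adjacent if $A_j \subseteq B_{j+1}$ and
$B_j \subseteq A_{j+1}$ for all $0 \leq j < r$.
\end{defn}

Apart from the bounds on the sizes, this is a variant of the universal
graphs for colorings of odd graph powers from \cite{GJS04} and
\cite{HT10}; see also \cite{DMN02}. Sending $A$ to the element of
$A_0$ defines a graph map $\pi:W_r \rightarrow K_n$. In particular
$W_r$ has no loops.

\begin{prop} \label{wide}
The graph $W_r$ is $(d,k)$-mobile, and has no odd cycle of length less
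than $2r$.
\end{prop}

\begin{proof}
Let $G$ be a graph of maximum degree at most $d$. Define $G^*$ by
joining two vertices of $G$ if there is a walk of odd length at most
$2r-1$ between them. Then $G^*$ contains $G$ and has maximum degree at
most $d^{2r-1}$. It has a loop precisely when $G$ has an odd cycle of
length less than $2r$.

For $\mu \in \Hom(G,K_n)$ and $0 \leq j \leq r$, let $M_j(v)$ be the
union of the sets $\supp \mu_u$ over all $u$ that can be reached from
$v$ by a walk of length $j$. Let $Y$ be the subcomplex of
$\Hom(G,K_n)$ on which, for all $v$,
\begin{equation} \label{image}
M_i(v) \cap M_j(v) = \emptyset \mbox{ for $i+j$ odd}, \qquad
|M_j(v)| \leq s_j \mbox{ for } j \geq 1.
\end{equation}
The first condition says exactly that $\mu \in \Hom(G^*,K_n)$. The
number of vertices within distance $j$ of $v$ is at most
$1 + dj(d-1)^{j-1} \leq (2j+1)(d-1)^j$, and so the second condition
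holds on all cells of dimension at most $k+1$. Hence $Y$ is empty if
$G^*$ has a loop, and otherwise $Y$ is $k$-connected by Theorem
\ref{cukic}. We will show that $\Hom(G,W_r) \simeq Y$. This proves the
proposition; the cases $G = K_2$ and $G$ an odd cycle show that $W_r$
has an edge and has no short odd cycles.

We first check that $Y$ is the image of $\pi_*$. Suppose that
$\nu \in \Hom(G,W_r)$ and $\pi_*\nu = \mu$. By induction on $j$, every
$A \in \supp \nu_v$ satisfies $M_j(v) \subseteq A_j$ for
$1 \leq j \leq r$. Also each element of $M_0(v)$ is $\pi(A)$ for some
$A \in \supp \nu_v$. Hence (\ref{image}) holds. Conversely, if
$\mu \in Y$, let $\nu^0_v$ be the push-forward of $\mu_v$ under
$a \mapsto (\{a\}, M_1(v), \dots, M_r(v))$. These sequences are
vertices of $W_r$ by (\ref{image}). Since
$M_j(u) \subseteq M_{j+1}(v)$ for $u \sim v$, we get
$\nu^0 \in \Hom(G,W_r)$ and $\pi_*\nu^0 = \mu$.

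Next we fix $\mu \in Y$ and contract the polyhedron $\pi_*^{-1}(\mu)$.
Let $Q_j$ consist of those $\nu \in \pi_*^{-1}(\mu)$ for which
$A_i = M_i(v)$ for all $v$, all $A \in \supp \nu_v$ and all
$1 \leq i \leq j$. Thus $Q_0 = \pi_*^{-1}(\mu)$ and $Q_r = \{\nu^0\}$.
For $\nu \in Q_{j-1}$ and $A \in \supp \nu_v$, let $\hat A$ be the
sequence obtained by shrinking $A_j$ to $M_j(v)$. This is again a
vertex of $W_r$. Let $\hat\nu_v$ be the push-forward of $\nu_v$ under
$A \mapsto \hat A$.

Suppose that $u \sim v$, $A \in \supp \nu_v$ and $B \in \supp \nu_u$.
Then each of $A, \hat A$ is adjacent to each of $B, \hat B$. Indeed,
the only inclusions that need to be checked are
$B_{j-1} \subseteq M_j(v)$ and $A_{j-1} \subseteq M_j(u)$, and these
hold because $B_{j-1} \subseteq M_{j-1}(u)$ and
$A_{j-1} \subseteq M_{j-1}(v)$. Hence the segment from $\nu$ to
$\hat\nu$ lies in $Q_{j-1}$, and these segments give a strong
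deformation retraction of $Q_{j-1}$ onto $Q_j$. We conclude that
$\pi_*^{-1}(\mu)$ is contractible, and the result follows from Theorem
\ref{smale}.
\end{proof}

\subsection{Lists of neighbors}

From now on we set $D = d+k+1$.

\begin{defn}
For a graph $K$, the graph $\Lambda(K)$ has as its vertices all pairs
$(x,S)$, where $x \in V(K)$ and $S$ is a set of at most $D$ neighbors
of $x$. Two pairs $(x,S)$ and $(y,T)$ are adjacent if $y \in S$ and
$x \in T$.
\end{defn}

This is a form of Linial's neighborhood graph \cite{Lin92}. Iterated
constructions of this kind are used in \cite{HKMS16} to model
distributed algorithms. Projection to the first coordinate is a graph
map $\pi:\Lambda(K) \rightarrow K$.

\begin{prop} \label{lists}
If $K$ is $(d,k)$-mobile, then so is $\Lambda(K)$.
\end{prop}

\begin{proof}
Clearly $\Lambda(K)$ has an edge. Let $G$ have maximum degree at most
$d$. For $\mu \in \Hom(G,K)$, let
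$M(v) = \bigcup_{u \sim v} \supp \mu_u$. The elements of
$\pi_*^{-1}(\mu)$ are exactly the families $\nu$ such that each
$\nu_v$ projects to $\mu_v$ and is supported on pairs $(x,S)$ with
$M(v) \subseteq S$. This is a convex polytope. Every element of $M(v)$
is adjacent to every $x \in \supp \mu_v$, so the polytope is nonempty
if and only if $|M(v)| \leq D$ for all $v$.

By Theorem \ref{smale}, $\Hom(G,\Lambda(K))$ is homotopy equivalent to
the subcomplex of $\Hom(G,K)$ defined by these inequalities. This
subcomplex contains the $(k+1)$-skeleton, and hence is empty or
$k$-connected.
\end{proof}

\section{Vector and fractional colorings}

The graphs that approach the bounds in Theorems \ref{maintheta} and
\ref{mainfrac} are
\[ H_r = \Lambda^{r+1}(W_r). \]
By Propositions \ref{wide} and \ref{lists}, the graph $H_r$ is
$(d,k)$-mobile and has odd girth greater than $2r$.

\subsection{The Lov\'{a}sz number}

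We use vectors whose entries alternate in sign and decay geometrically
with distance. Vectors of this kind appear in Nilli's proof of the
Alon--Boppana bound \cite{Nil91}, and in the vector colorings of
graphs of large girth in \cite{BT19}.

\begin{prop} \label{uppertheta}
We have $\limsup_{r \to \infty} \bth(H_r) \leq 1 + d/(2\sqrt{d-1})$.
\end{prop}

\begin{proof}
Since $H_r$ maps to $\Lambda(W_r)$, it suffices to bound
$\bth(\Lambda(W_r))$. Fix $0 < \theta < 1/\sqrt{d-1}$, and let
\[ \rho = \frac{2\theta}{1+\theta^2} \leq 1, \qquad
\varepsilon_r = 4 s_r \theta^{2r}. \]
Note that $\varepsilon_r \to 0$ as $r \to \infty$. For a vertex $A$ of
$W_r$ and $1 \leq i \leq n$, let $\delta_A(i)$ be the least $j$ with
$i \in A_j$, or $\infty$ if there is none. Define
$\psi_A \in {\mathbb R}^n$ by $\psi_A(i) = (-\theta)^{\delta_A(i)}$,
where $(-\theta)^\infty = 0$. Then $n_A = \|\psi_A\|^2$ is at least
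$1$.

Suppose that $A \sim B$, and consider the quantity
\[ q(i) = \psi_A(i)\psi_B(i) +
\frac{\rho}{2}\big(\psi_A(i)^2 + \psi_B(i)^2\big). \]
By symmetry we may assume that $j = \delta_A(i) \leq \delta_B(i)$. If
$j < r$, then $i \in B_{j+1}$ and hence $i \notin B_j$. Thus
$\delta_B(i) = j+1$, which gives $q(i) = 0$. If $j = r$, then
$0 \leq q(i) \leq 2\theta^{2r}$, and if $j = \infty$ then $q(i) = 0$.
The case $j = r$ requires $i \in A_r \cup B_r$, and so summing over
$i$ gives
\begin{equation} \label{inner}
0 \leq \langle \psi_A, \psi_B \rangle + \frac{\rho}{2}(n_A + n_B)
\leq \varepsilon_r.
\end{equation}

The norms $n_A$ vary with $A$, and we normalize them as follows. The
matrix with entries
\[ \frac{2 \langle \psi_A, \psi_B \rangle}{n_A + n_B} =
2\int_0^\infty \big\langle e^{-t n_A}\psi_A,\, e^{-t n_B}\psi_B
\big\rangle \, dt \]
is positive semidefinite and has unit diagonal. It is therefore the
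Gram matrix of unit vectors $z_A$. By (\ref{inner}), for every edge
$AB$ of $W_r$ we have
\[ \langle z_A, z_B \rangle = -\rho + e_{AB}
\quad \mbox{with} \quad 0 \leq e_{AB} \leq \varepsilon_r. \]

We remove the errors $e_{AB}$ by passing to $\Lambda(W_r)$. Orient the
edges of $W_r$ arbitrarily, and introduce a new coordinate for each of
them. To a vertex $(A,S)$ we assign the vector that extends $z_A$ as
follows. For $B \in S$, the coordinate of the edge $AB$ is
$\sqrt{e_{AB}}$ if $A$ is its tail and $-\sqrt{e_{AB}}$ if $A$ is its
head. All other new coordinates are $0$. The squared norm of this
vector is at most $1 + D\varepsilon_r$, and we make it equal to
$1 + D\varepsilon_r$ by means of one more coordinate that is used only
by $(A,S)$.

If $(A,S) \sim (B,T)$, the only new coordinate that the two vectors
share is that of the edge $AB$, and so their inner product is exactly
$-\rho$. After rescaling we get
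$\bth(\Lambda(W_r)) \leq 1 + (1 + D\varepsilon_r)/\rho$. Now let
$r \to \infty$, and then let $\theta \to 1/\sqrt{d-1}$, so that
$\rho \to 2\sqrt{d-1}/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheta}]
Combine Propositions \ref{lower} and \ref{uppertheta} with the
inequality $\chi_v \leq \bth$.
\end{proof}

\subsection{The fractional chromatic number}

Here we imitate the random greedy construction of independent sets in
triangle-free graphs (compare \cite{She83}), with one round for each
application of $\Lambda$. The events attached to different neighbors
of a vertex need not be independent. However, the parity condition in
the definition of $W_r$ makes them positively correlated. We will use
the inequality of Harris \cite{Har60}: for a product measure on
$[0,1]^m$, the probability of an intersection of increasing events is
at least the product of their probabilities.

\begin{prop} \label{upperfrac}
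If $0 < a < 1$ and $(1-a)^D > a$, then
$\limsup_{r \to \infty} \chi_f(H_r) \leq 1/a$.
\end{prop}

\begin{proof}
Let $\beta = (1-a)^D - a$ and $\lambda = a/(\beta r)$, and take $r$ so
large that $\lambda \leq 1$. Let $\xi_{i,t}$, for $1 \leq i \leq n$
and $1 \leq t \leq r$, be independent and uniform in $[0,1]$. For a
vertex $x$ of $\Lambda^t(W_r)$, we let $A(x)$ denote its projection to
$W_r$, and let $\iota(x)$ denote the element of $A_0(x)$. An event is
\textit{adapted} to $x$ if the following conditions hold.

(a) It depends only on the variables $\xi_{i,s}$ with $s \leq t$ and
$i \in A_0(x) \cup \dots \cup A_t(x)$.

(b) It is decreasing in $\xi_{i,s}$ if $i \in A_j(x)$ with $j$ even,
and increasing in $\xi_{i,s}$ if $i \in A_j(x)$ with $j$ odd.

\noindent No index $i$ is of both kinds in (b). Hence, after replacing
some of the variables $\xi$ by $1 - \xi$, the inequality of Harris
applies to events that are adapted to the same vertex.

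For $0 \leq t \leq r$ and each vertex $x$ of $\Lambda^t(W_r)$, we will
construct an event $P(x)$ adapted to $x$ such that
\begin{equation} \label{events}
\Prob\big(P(x)\big) = \frac{at}{r}, \qquad
\Prob\big(P(x) \cap P(y)\big) \leq t\lambda^2
\quad \mbox{for } x \sim y.
\end{equation}
For $t = 0$ we take $P(x) = \emptyset$. Now suppose that $t < r$, and
let $x' = (x,S)$ be a vertex of $\Lambda^{t+1}(W_r)$. Let $U(x')$ be
the event that none of the events $P(y)$, $y \in S$, occurs. For
$y \in S$ and $j \leq t$ we have $A_j(y) \subseteq A_{j+1}(x)$, and so
the complement of $P(y)$ is adapted to $x'$. By the inequality of
Harris, $\Prob(U(x')) \geq (1-a)^D$, and hence
$\Prob(U(x') \backslash P(x)) \geq \beta$. We set
\[ \lambda(x') = \frac{a}{r\, \Prob(U(x') \backslash P(x))} \leq \lambda,
\qquad
P(x') = P(x) \cup
\Big( U(x') \cap \big\{ \xi_{\iota(x),t+1} \leq \lambda(x') \big\} \Big). \]
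The event $P(x')$ is adapted to $x'$. The variable
$\xi_{\iota(x),t+1}$ is independent of $U(x') \backslash P(x)$, so
$P(x')$ has probability $a(t+1)/r$.

Suppose that $x'$ is adjacent to $y' = (y,T)$. Then $U(x')$ is
disjoint from $P(y)$, and $U(y')$ is disjoint from $P(x)$. It follows
that
\[ P(x') \cap P(y') \subseteq \big(P(x) \cap P(y)\big) \cup
\big\{ \xi_{\iota(x),t+1} \leq \lambda, \;
\xi_{\iota(y),t+1} \leq \lambda \big\}. \]
Since $x \sim y$ we have $\iota(x) \neq \iota(y)$, and this
establishes (\ref{events}) for $t+1$.

Finally, let $I$ be the random set of those vertices $(x,S)$ of
$H_r = \Lambda(\Lambda^r(W_r))$ for which $P(x)$ occurs, while $P(y)$
does not occur for any $y \in S$. Then $I$ is independent. By
(\ref{events}), it contains each vertex with probability at least
\[ a - Dr\lambda^2 = a - \frac{Da^2}{\beta^2 r}, \]
which tends to $a$ as $r \to \infty$.
\end{proof}

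\begin{proof}[Proof of Theorem \ref{mainfrac}]
The lower bound follows from Proposition \ref{lower} and Theorem
\ref{half}. For the upper bound, fix $0 < \delta < 1$ and let
$a = (1-\delta)(\ln D)/D$. Then $(1-a)^D = D^{-1+\delta+o(1)}$, which
is greater than $a$ for large $D$. By Proposition \ref{upperfrac}, the
infimum is then at most $D/((1-\delta)\ln D)$. Since $D = (1+o(1))d$
and $\delta$ is arbitrary, the result follows.
\end{proof}

\section{The chromatic number and further questions}

Our lower bounds show that in a counterexample to Conjecture
\ref{lovasz}, the chromatic number would have to be close to its
relaxations.

\begin{cor} \label{cases}
Let $H$ be $(d,0)$-mobile. Then $\chi(H) \geq d+2$ in each of the
following cases.

(1) $\chi(H) \geq 4(\chi_v(H) - 1)^2$.

(2) $\chi(H) \geq (1+\varepsilon)\chi_f(H) \ln \chi_f(H)$, where
$\varepsilon > 0$ and $d$ is sufficiently large in terms of
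$\varepsilon$.
\end{cor}

\begin{proof}
By Theorem \ref{maintheta} we have
$4(\chi_v(H) - 1)^2 \geq d^2/(d-1) > d+1$. By Theorem \ref{mainfrac}
we have $\chi_f(H) \ln \chi_f(H) \geq (1-o(1))d$.
\end{proof}

On the other hand, the graphs $H_r$ show that for large $d$ the
conjecture cannot be proved by bounding any of these relaxations from
below. We end with two questions suggested by our arguments.

\begin{question}
If $H$ is $(d,0)$-mobile, does every graph of maximum degree at most
$d$ and sufficiently large girth have a map to $H$, with no vertices
deleted?
\end{question}

\begin{question}
Is the infimum of $\chi_f(H)$ over $(d,0)$-mobile graphs equal to
$1/\alpha_d$ for every $d$?
\end{question}

\end{document}
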